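\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mG}{\overline G}
\newcommand{\mT}{\overline T}
\newcommand{\mN}{\overline N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\av}{\alpha^\vee}

\begin{document}
\title{Symmetric genuine spherical Whittaker functions on tame covers of unramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
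\maketitle

\begin{abstract}
Let $\mG$ be a Brylinski--Deligne cover of an unramified reductive group over a $p$-adic field. Assume that its degree is prime to $p$ and that it splits over a hyperspecial maximal compact subgroup. We write down, by a formula of Weyl character type, a finite set of genuine spherical Whittaker functions on $\mG$ which are polynomial and Weyl invariant in the unramified parameter. For every value of the parameter, the non-zero members of this set are a basis for the span of the spherical Whittaker functions of the principal series with that Satake parameter, and we determine which members vanish. This extends a theorem of Szpruch from the double cover of $GSp_{2r}(F)$ to all unramified groups, all tame degrees and all non-degenerate characters. We also determine, for split groups with an irreducible root system of rank at least three or of type $A_2$, which covers have the diagonal functional equations used in Szpruch's proof.
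\end{abstract}

\section{Introduction}
Let $G$ be an unramified reductive group over a $p$-adic field $F$, with hyperspecial maximal compact subgroup $K$ and Weyl group $W$. Let $\mG$ be a Brylinski--Deligne cover of $G$, of degree $n$ prime to $p$, which splits over $K$. A genuine unramified principal series representation $I(z)$ of $\mG$ has $d=[Y:\Lambda]$ independent Whittaker functionals, where $Y$ is the cocharacter lattice of a maximal split torus and $\Lambda$ is a sublattice determined by the cover. Applied to the spherical vector, they produce a space $\cW(z)$ of spherical Whittaker functions. For generic $z$ this space depends only on the orbit $Wz$. The Jacquet integrals which span it are not invariant: they satisfy functional equations given by $d\times d$ matrices of rational functions.

For the double cover of $GSp_{2r}(F)$, where $d=4$, Szpruch found four explicit $W$-invariant functions which span the space of normalized Jacquet integrals, see Theorem 6.1 of \cite{Sz}. They are always independent if $r$ is odd. If $r$ is even they span a plane at certain parameters. In this paper we prove such a theorem for every $\mG$ as above and every non-degenerate character. As in \cite{Sz}, the parameter $z$ varies in a finite cover of the torus of unramified characters. To each $x\in Y/\Lambda$ we attach a spherical Whittaker function $k_x$ whose value at a dominant torus element $t$ is
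$$k_x(t)=\delta^{1/2}(t)\,\Delta^{-1}\sum_{w\in W}(-1)^{\ell(w)}\,w\bigl(P_x(t)\bigr).$$
Here $\Delta$ is a Weyl denominator and $P_x(t)$ is an explicit Laurent polynomial in $z$ which, up to a monomial, depends only on the class of $t$ modulo $\Lambda$. Our main result, Theorem \ref{main}, says that for \emph{every} $z$ the non-zero functions among the $k_x(z,\cdot)$ are a basis of $\sum_w\cW(wz)$. This sum equals $\cW(z)$ away from the zeros of the numerator of the Gindikin--Karpelevich factor, hence for some member of each orbit. The function $k_x(z,\cdot)$ vanishes exactly when an explicit character $\kappa_x$ is non-trivial on a finite group $R(z)$. For split groups with connected center the resulting dimension is $d/|R(z)|$. In particular we obtain a symmetric basis at all parameters for the Kazhdan--Patterson covers of $GL_r(F)$, and we find the condition which replaces the parity of $r$ for the higher covers of $GSp_{2r}(F)$.

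The method of \cite{Sz} is to choose Jacquet integrals whose functional equations are diagonal and to rescale each of them, and it is asked there whether the higher rank covers of general linear groups can be treated in a similar way. Theorem \ref{diag} shows that no such basis of Jacquet integrals exists for the non-trivial Kazhdan--Patterson covers of $GL_r(F)$, $r\geq 3$. We therefore argue differently. We multiply each Jacquet integral by a monomial, chosen so that its weight is restricted, and apply the Weyl character operator $\partial$. The pairing defined by $\partial$ is perfect, and for this reason nothing is lost at singular parameters. Linear independence comes from a triangularity property of the values of the $k_x$.

Let us describe the closest earlier work. The metaplectic Casselman--Shalika formula for the Jacquet integrals is due to Chinta and Offen \cite{CO} for $GL_r$, and to McNamara \cite{Mc} for unramified groups when $q\equiv 1 \pmod{2n}$. Section \ref{rep} is a version of their results, derived here because we need it without this congruence and for any conductor. For covers of $GL_r$, the existence of a symmetric basis is shown in Section 7 of \cite{CO}. For split groups, the Weyl group action and the Demazure--Lusztig operators below are forms of those in \cite{CG}, \cite{CGP}, \cite{PP} and \cite{SSV}, and Hecke symmetrizations of monomials such as our $P_x$ are studied by Venkateswaran \cite{V}. The use of restricted weights comes from Buciumas and Patnaik \cite{BP}. For split groups, under simple connectedness assumptions, they prove a Steinberg tensor product formula for a Kazhdan--Lusztig basis of the spherical Gelfand--Graev module, and in their setting this gives the abstract module structure which appears in Corollary \ref{hecke}. For unitary $z$, the dimension in Theorem \ref{main} is the Whittaker dimension of the spherical constituent of $I(z)$, which was computed for a class of covers in \cite{GGK}. What we add is the closed formula for the symmetric functions and their exact comparison with the principal series, at all parameters and for all $\mG$, together with Theorem \ref{diag}. We do not treat covers of degree divisible by $p$, which in general have no spherical vectors. At the zeros of the Gindikin--Karpelevich numerator we do not compute the individual summand $\cW(z)$ of $\sum_w\cW(wz)$.

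Sections \ref{not} and \ref{groups} contain notation and the rank one structure of $\mG$. Section \ref{rep} treats the Jacquet integrals and their functional equations. The polynomials $P_x$ are constructed in Section \ref{inv}, and the main result is proved in Section \ref{last}. Section \ref{app} deals with diagonal functional equations and recovers the formulas of \cite{Sz}.

\section{General notation}\label{not}
We write $O$ for the integers of $F$, $\pi$ for a uniformizer and $q$ for the order of the residue field. We fix a divisor $n$ of $q-1$ and identify the group $\mu_n$ of $n$-th roots of unity in $F$ with a subgroup of $\C^*$. A function $f$ on a central extension by $\mu_n$ is called genuine if $f(\zeta g)=\zeta f(g)$ for $\zeta\in\mu_n$.

For a lattice $L$, the group algebra $\C[L]$ has the basis $e^\mu$, $\mu\in L$, and the field of fractions $\C(L)$. Its elements are functions on $\widehat L=\Hom(L,\C^*)$. If $f$ is a function of $g$ with values in $\C[L]$, then $f(z,g)$ is the value of $f(g)$ at $z\in\widehat L$. If $w$ is an automorphism of $L$, then $w(f)$ is obtained by applying $w$ to the values of $f$.

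\section{Groups}\label{groups}
\subsection{Linear groups}
Let $G$ and $K$ be the groups of $F$-points and $O$-points of a connected reductive group scheme over $O$. Fix opposite Borel subgroups $TU$ and $TU^-$ defined over $O$. Let $N$ be the normalizer of $T$, and put $T_0=T\cap K$, $N_0=N\cap K$ and $W=N_0/T_0$. Let $Y$ be the cocharacter lattice of the maximal split subtorus of $T$. There is a homomorphism $\ord:T\to Y$ with kernel $T_0$ such that $\ord y(\pi)=y$. Let $\Phi$ be the set of non-divisible relative roots and $\Pi$ the base defined by $U$. We denote by $\delta(t)$ and $\delta_\alpha(t)$ the moduli of conjugation by $t$ on $U$ and on the root group $U_\alpha$. Haar measures give volume one to intersections with $K$.

For $\eta,\eta'\in Y\otimes\Q$ we write $\eta\preceq\eta'$ if $\eta'-\eta$ is a non-negative rational combination of simple coroots. We call $\eta$ dominant if $\pr\alpha\eta\geq0$ for all $\alpha\in\Pi$. In a translate of a lattice, only finitely many dominant elements lie below a given element.

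The simply connected rank one group attached to $\alpha\in\Phi$ is $SL_2(E)$ or $SU_3(E'/E)$, where $E$ and $E'$ are unramified over $F$. Let $U_{\alpha,j}$, $j\in\frac12\Z$, be the filtration of $U_\alpha$ defined by $K$, see \cite{BT}, and put $C_{\alpha,j}=U_{\alpha,j}\setminus U_{\alpha,j+1/2}$. This is the set of unipotent matrices whose upper right entry has order $j$ in the $SL_2$ case, and order $2j$ in the $SU_3$ case. We have $U_{\alpha,0}=U_\alpha\cap K$, and conjugation by $t\in T$ adds $\pr\alpha{\ord t}$ to $j$. Each $u\in C_{\alpha,j}$ has a unique expression
\begin{equation}\label{omega}
u=u_1\,\omega(u)\,u_2,\qquad u_1,u_2\in U_{-\alpha},\quad \omega(u)\in N.
\end{equation}
Here $u_1,u_2\in C_{-\alpha,-j}$, and $\omega(u)$ represents the reflection $s_\alpha$ and lies in $(j\av)(\pi)N_0$.

On $C_{\alpha,j}$ put $d^*u=\delta_\alpha^{-1/2}\bigl((j\av)(\pi)\bigr)du$. This measure on $U_\alpha\setminus\{1\}$ is invariant under conjugation by $T$. Put $v_\alpha=[U_{\alpha,0}:U_{\alpha,1/2}]^{-1}$, which is $q_E^{-1}$ or $q_E^{-3}$ in the two cases. For $j\in\Z$ the $d^*u$-volume of $C_{\alpha,j}$ is $1-v_\alpha$. For $j\notin\Z$ it is $0$ or $q_E^{-1}-q_E^{-2}$, which is smaller.

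\subsection{Covering groups}
Let $\mG$ be the $n$-fold cover of $G$ obtained from a central extension by $K_2$ with quadratic form $Q$, see \cite{BD}. A bar denotes the inverse image in $\mG$. We assume that $\mG$ splits over $K$, fix any splitting, and regard $K$ as a subgroup of $\mG$. Since $p\nmid n$, the cover splits uniquely over each pro-$p$ subgroup, and hence over each unipotent subgroup. By uniqueness, these splittings are compatible with each other, with conjugation and with the splitting of $K$. We use them without mention.

Let $H$ be the centralizer of $T_0$ in $\mT$, and put
$$\Lambda=\ord H,\qquad d=[Y:\Lambda].$$
As $n$-th powers are central in $\mT$, we have $nY\subseteq\Lambda$. The commutator of lifts of $y(a)$ and $y'(b)$ is the Hilbert symbol $(a,b)_n$ raised to the power $Q(y+y')-Q(y)-Q(y')$. Since $(\pi,\pi)_n=(\pi,-1)_n$, a lift of $y(\pi)$ which centralizes $T_0$ is central in $\mT$. Thus $H=Z(\mT)T_0$, and $H$ is a maximal abelian subgroup of $\mT$. The group $W$ acts on $H/T_0$.

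From now on we read \eqref{omega} in $\mG$. It defines $\omega(u)\in\mN$, and $\omega(gug^{-1})=g\omega(u)g^{-1}$ for $g\in\mN$. Let $h(u)$ be the class of $\omega(u)$ in $\mN/N_0=\mT/T_0$. It is trivial for $u\in C_{\alpha,0}$, and
\begin{equation}\label{hconj}
h(kuk^{-1})=k\,h(u),\qquad k\in T_0.
\end{equation}

\begin{lem}\label{rank one}
Let $\alpha\in\Phi$.\\
(1) If $u\in C_{\alpha,j}$ and $u'\in U_{\alpha,j'}$ with $j'>j$, then $h(uu')=h(u)$.\\
(2) There is a positive integer $n_\alpha$ such that, for $j\in\Z$, the function $h$ is constant on $C_{\alpha,j}$ if and only if $n_\alpha\mid j$. Its value $a_\alpha$ on $C_{\alpha,n_\alpha}$ lies in $H/T_0$. For every $j\in\frac12\Z$ there is a bijection $C_{\alpha,j}\to C_{\alpha,j+n_\alpha}$ which preserves $d^*u$ and multiplies $h$ on the right by $a_\alpha$.\\
(3) If $a\in H/T_0$ and $l=\pr\alpha{\ord a}$, then $n_\alpha\mid l$ and $s_\alpha(a)=a\,a_\alpha^{-l/n_\alpha}$.
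\end{lem}
\begin{proof}
(1) Let $T_1$ be the pro-$p$ radical of $T_0$. The set $U_{\alpha,j'}T_1U_{-\alpha,-j}$ is a pro-$p$ group. Hence, in $\mG$, we can write $u_2u'=u''t_1u_3$ with factors in these three groups. Since $\omega(u)$ conjugates $u''$ into $U_{-\alpha}$, we get $\omega(uu')=\omega(u)t_1$.

(2) In the $SL_2$ case let $u_\alpha(b)$, $b\in E$, be the elements of $U_\alpha$. Then $h(u_\alpha(b))$ is represented by the Steinberg element $h_\alpha(b)=\omega(u_\alpha(b))\omega(u_\alpha(1))^{-1}$, which lies in $T_0$ if $b$ is a unit. By Moore's classification of the central extensions of $SL_2(E)$ in \cite{Mo},
$$h_\alpha(b)h_\alpha(b')=(b,b')_\alpha\,h_\alpha(bb'),$$
where $(\cdot,\cdot)_\alpha$ is a power of the $n$-th Hilbert symbol of $E$. Let $n_\alpha$ be its order. As the symbol is tame, $(\pi,\cdot)_\alpha$ has order $n_\alpha$ on the units. This gives the criterion for constancy, and $b\mapsto b\pi^{n_\alpha}$ is the required bijection.

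In the $SU_3$ case let $T_\alpha$ be the image in $T$ of the diagonal torus $E'^*$, let $T_{\alpha,0}$ be the image of its units, and let $\tau\in\overline{T_\alpha}$ be a lift of $(\av/2)(\pi)$. For $j\in\Z$ the elements of $C_{\alpha,j}$ are $\tau^ju_0\tau^{-j}$ with $u_0\in C_{\alpha,0}$, and their $\omega$-values are $\tau^j\omega(u_0)\tau^{-j}$. So $h$ is constant on $C_{\alpha,j}$ if and only if $\tau^j$ commutes with all the quotients $\omega(u_0)^{-1}\omega(u_0')$. These quotients fill $T_{\alpha,0}$. Indeed, every unit of $E'$ with unit trace is the corner entry of some $u_0$, and these form more than half of the units. Let $n_\alpha$ be the least positive integer for which $t=\tau^{n_\alpha}$ centralizes $T_{\alpha,0}$. Then $t$ is central in $\overline{T_\alpha}$. Fix $\dot s=\omega(u_0)$. For any $u\neq1$ we can write $\omega(u)=t'\dot s$ with $t'\in\overline{T_\alpha}$, and
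$$\omega(tut^{-1})=t'\,(t\dot st^{-1}\dot s^{-1})\,\dot s.$$
Thus conjugation by $t$ is the required bijection.

In both cases \eqref{hconj} shows that $ka_\alpha=a_\alpha$ in $\mT/T_0$ for all $k\in T_0$. Therefore $a_\alpha\in H/T_0$.

(3) Represent $a$ by an element of $H$. For $u_0\in C_{\alpha,0}$ we have $h(au_0a^{-1})=a\,s_\alpha(a)^{-1}$, which does not depend on $u_0$. Now apply (2).
\end{proof}

The assignments $\alpha\mapsto n_\alpha$ and $\alpha\mapsto a_\alpha$ are $W$-equivariant. If $G$ is split then $n_\alpha=n/\gcd(n,Q(\av))$. The vectors $\ord a_\alpha=n_\alpha\av$, $\alpha\in\Pi$, are linearly independent. We may therefore fix a unitary genuine character $\chi_0$ of $H/T_0$ with $\chi_0(a_\alpha)=1$ for $\alpha\in\Pi$. By part (3) it is $W$-invariant, so $\chi_0(a_\alpha)=1$ for all $\alpha\in\Phi$.

For $j\in\frac12\Z$ put
$$\gamma_{\alpha,j}=\int_{C_{\alpha,j}}\chi_0\bigl(h(u)\bigr)\,d^*u\quad\text{if }j\av\in\Lambda,\qquad \gamma_{\alpha,j}=0\quad\text{otherwise},$$
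and put $b_\alpha=\gamma_{\alpha,n_\alpha/2}$. Lemma \ref{rank one} gives
\begin{equation}\label{gamma}
\gamma_{\alpha,j}=\begin{cases}1-v_\alpha& j\in n_\alpha\Z,\\ b_\alpha& j\in n_\alpha(\Z+\frac12),\\ 0&\text{otherwise},\end{cases}
\qquad\text{and}\qquad |b_\alpha|<1-v_\alpha.
\end{equation}
For the inequality, note that either $n_\alpha/2$ is an integer and the integrand is not constant, or the domain of integration has volume less than $1-v_\alpha$. In the $SL_2$ case $b_\alpha=0$, since the integral is then empty or that of a non-trivial character. In the $SU_3$ case $b_\alpha$ is a finite character sum whose value we do not need.

\subsection{The parameter torus}
By Lemma \ref{rank one}, the vectors $n_\alpha\av$ form a reduced root system in $\Lambda$, with coroots $\alpha/n_\alpha$ and Weyl group $W$. Fix a lattice $\Lambda\subseteq L\subset Y\otimes\Q$ which is mapped onto $\Z^\Pi$ by
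$$\mu\mapsto\bigl(\pr\alpha\mu/n_\alpha\bigr)_{\alpha\in\Pi}.$$
One obtains such a lattice by adjoining fundamental weights to $\Lambda$. One can take $L=\Lambda$ exactly when the dual group of $\mG$, by which we mean the complex group with this root system and character lattice $\Lambda$, has a simply connected derived group. The group $W$ preserves $L$ and acts trivially on $L/\Lambda$. Hence
$$\cS=\C[L]^W=\bigoplus_{\kappa\in L/\Lambda}\cS_\kappa,$$
where $\cS_\kappa$ consists of the invariants whose exponents lie in $\kappa$.

Fix $\varrho\in L$ with $\pr\alpha\varrho=n_\alpha$ for $\alpha\in\Pi$. Put $X_\alpha=e^{n_\alpha\av}$ and
$$\Delta=e^\varrho\prod_{\alpha>0}(1-X_\alpha^{-1}),\qquad \partial(f)=\Delta^{-1}\sum_{w\in W}(-1)^{\ell(w)}w(f)=\sum_{w\in W}w(f/\Delta).$$
The Weyl characters $\ch_\mu=\partial(e^{\mu+\varrho})$, with $\mu\in\kappa$ dominant, are a basis of $\cS_\kappa$. Since $L$ contains fundamental weights, $\C[L]$ is a free $\cS$-module and the form $(f,f')\mapsto\partial(ff')$ on it is perfect, see \cite{St} and Section 1 of \cite{KL}. So there are $f_i,f_i^*\in\C[L]$ such that
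\begin{equation}\label{dual bases}
f=\sum_i f_i^*\,\partial(f_if)\qquad\text{for all }f\in\C[L].
\end{equation}

In the sums below $j$ runs over $\frac12\Z$, and geometric series are identified with the rational functions they represent. Put
$$c_\alpha=1+\sum_{j>0}\gamma_{\alpha,j}e^{-j\av}=\frac{D_\alpha}{1-X_\alpha^{-1}},\qquad D_\alpha=1+b_\alpha X_\alpha^{-1/2}-v_\alpha X_\alpha^{-1},$$
and put $c=\prod_{\alpha>0}c_\alpha$ and $D=\prod_{\alpha>0}D_\alpha$. Then $c\Delta=e^\varrho D$, $w(c_\alpha)=c_{w\alpha}$ and $c_\alpha+c_{-\alpha}=1+v_\alpha$. By \eqref{gamma},
\begin{equation}\label{D nonzero}
D(z)\neq0\qquad\text{if }|X_\alpha(z)|\geq1\text{ for all }\alpha>0.
\end{equation}
Every $W$-orbit in $\widehat L$ contains such a point.

\section{Representations}\label{rep}
\subsection{Genuine principal series and Whittaker functionals}
Fix a character $\theta$ of $U$ which is non-trivial on $U_\alpha$ for each $\alpha\in\Pi$. Let $j_\alpha$ be the largest $j$ such that $\theta$ is non-trivial on $U_{\alpha,j}$. It is an integer, because $U_{\alpha,j}\subseteq U_{\alpha,j+1/2}[U_\alpha,U_\alpha]$ for $j\notin\Z$. Fix $\sigma\in Y\otimes\Q$ with $\pr\alpha\sigma=-j_\alpha$ for $\alpha\in\Pi$, and put
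$$\nu(t)=\ord t+\sigma,\qquad t\in\mT.$$
We call $t$, and also $\ord t$, $\theta$-dominant if $\pr\alpha{\nu(t)}>0$ for all $\alpha\in\Pi$. This means that $\theta$ is trivial on $t(U\cap K)t^{-1}$. For each $y\in Y$ fix $t_y\in\mT$ with $\ord t_y=y$.

A spherical Whittaker function is a genuine function $f$ on $\mG$ with $f(ugk)=\theta(u)f(g)$ for $u\in U$ and $k\in K$. It vanishes at $t$ unless $t$ is $\theta$-dominant. Its values at the $\theta$-dominant $t_y$ determine it and may be prescribed freely.

For $z\in\widehat L$ put $\chi_z(a)=\chi_0(a)z(\ord a)$. These are all the genuine characters of $H/T_0$. Let $I(z)$ be the representation by right translation on the smooth functions $f$ on $\mG$ with
$$f(au^-g)=\delta^{-1/2}(a)\chi_z(a)f(g),\qquad a\in H,\ u^-\in U^-.$$
These are the genuine unramified principal series representations. The $K$-fixed vectors of $I(z)$ are the multiples of one function $f_z$, supported on $U^-HK$, with $f_z(1)=1$. We denote by $\cW(z)$ the space of functions $g\mapsto\lambda(gf_z)$, where $\lambda$ runs over the $\theta$-Whittaker functionals on $I(z)$.

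Let $\cQ$ be the free $\C[L]$-module, of rank $d$, of functions $\phi:\mT\to\C[L]$ with
$$\phi(ta)=\chi_0(a)e^{\ord a}\phi(t),\qquad a\in H,$$
and let $\cQ'$ be the corresponding space of $\C(L)$-valued functions. We also regard $\phi$ as a function on $\mT/T_0=\mN/N_0$. We have
\begin{equation}\label{shell}
\int_{C_{\alpha,j}}\phi\bigl(th(u)\bigr)\,d^*u=\gamma_{\alpha,j}e^{j\av}\phi(t).
\end{equation}
This is clear if $j\av\in\Lambda$. Otherwise, by \eqref{hconj}, conjugation by a suitable element of $T_0$ multiplies the integral by a non-trivial root of unity. Define
$$F_\phi(u^-tk)=\delta^{-1/2}(t)\phi(t),\qquad J_\phi(g)=\int_UF_\phi(ug)\theta^{-1}(u)\,du.$$
For $\alpha\in\Pi$ let $J^\alpha_\phi$ be the restriction to $\mT$ of the same integral taken over $U_\alpha$. By \eqref{omega},
\begin{equation}\label{F shell}
F_\phi(tu)\,du=\delta^{-1/2}(t)\phi\bigl(th(u)\bigr)\,d^*u\qquad\text{on }C_{\alpha,-j},\quad j>0.
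\end{equation}

The next lemma is standard, see Sections I.2 and I.3 of \cite{KP} and Sections 4 and 6 of \cite{Mc}. We recall the argument, which involves neither the conductor of $\theta$ nor the residue of $q$ modulo $2n$.

\begin{lem}\label{standard}
(1) For $\phi\in\cQ$ the integral $J_\phi(z,g)$ converges absolutely if $|X_\alpha(z)|>1$ for all $\alpha>0$, and it is given there by an element $J_\phi(g)$ of $\C[L]$. For every $z\in\widehat L$ we have $\cW(z)=\{J_\phi(z,\cdot)\mid\phi\in\cQ\}$.\\
(2) In the same domain, $\int_UF_\phi(ut)\,du=\delta^{1/2}(t)\,c\,\phi(t)$.\\
(3) Extend $J$ and $J^\alpha$ linearly to $\cQ'$. For $\alpha\in\Pi$ and $\phi\in\cQ'$ there is $\phi'\in\cQ'$ such that $s_\alpha(J_\phi)=J_{\phi'}$ and $s_\alpha(J^\alpha_\phi)=J^\alpha_{\phi'}$.
\end{lem}
\begin{proof}
Convergence follows by comparison with the linear group. For $f\in I(z)$ put
$$f^\phi(g)=\sum_{t\in\mT/H}\delta^{-1/2}(t)\phi(z,t)f(t^{-1}g),$$
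so that $f_z^\phi=F_\phi(z,\cdot)$. As $\theta$ is non-degenerate, only the open Bruhat cell contributes to the $(U,\theta)$-coinvariants of $I(z)$, by Theorem 5.2 of \cite{BZ}. Hence, as in Section 2 of \cite{CS}, the integral of $f^\phi\theta^{-1}$ over a large compact open subgroup of $U$ does not depend on this subgroup, uniformly in $z$ for $f$ of a given level, and the resulting functionals are all the Whittaker functionals. This gives (1).

The integral in (2) is given by the long intertwining operator applied to $f_z$. This operator is a product of rank one operators. Each of them takes the spherical vector to a multiple of the spherical vector, and by \eqref{shell} and \eqref{F shell} the multiples are the $c_\alpha$, $\alpha>0$.

For (3), compose the functional on $I(s_\alpha z)$ defined by $\phi$ with the intertwining operator $I(z)\to I(s_\alpha z)$, normalized to take $f_z$ to $f_{s_\alpha z}$. The result is a Whittaker functional on $I(z)$ which is rational in $z$, and this defines $\phi'$. Both the operator and the Jacquet integral are obtained by induction in stages from the Levi subgroup attached to $\alpha$. So the same $\phi'$ serves for this Levi subgroup.
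\end{proof}

\begin{lem}\label{expansion}
For $\phi\in\cQ'$ there are unique $\phi_w\in\cQ'$, $w\in W$, such that
$$J_\phi(t)=\delta^{1/2}(t)\sum_{w\in W}w\bigl(\phi_w(t)\bigr)$$
for all $\theta$-dominant $t$. Moreover $\phi_1=c\,\phi$.
\end{lem}
\begin{proof}
We follow \cite{CS}. Take $z$ such that the $\chi_{wz}$ are distinct, and let $\mathcal I\subset K$ be the Iwahori subgroup containing $U\cap K$. The map $I(z)^{\mathcal I}\to(I(z)_U)^{T_0}$ is onto by Jacquet's lemma. The source has dimension at most $|W|$, since an $\mathcal I$-fixed function is supported on the sets $U^-Hw\mathcal I$. By the Bruhat filtration, the target is the sum of the $|W|$ characters $\delta^{1/2}\chi_{wz}$ of $H$. So the map is bijective. For $a\in Z(\mT)$ with $\ord a$ dominant, it carries the operator $f\mapsto\int_{U\cap K}uaf\,du$ to the action of $a$. Thus $f_z$ is a sum of joint eigenvectors $f$ of these operators. If $f$ has eigenvalue $\delta^{1/2}\chi_{wz}$, then for $\theta$-dominant $t$ and a Whittaker functional $\lambda$,
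$$\lambda(taf)=\lambda\Bigl(t\int_{U\cap K}uaf\,du\Bigr)=\delta^{1/2}(a)\chi_{wz}(a)\lambda(tf).$$
This gives the expansion at $z$. Fix $a\in Z(\mT)$ with $\ord a$ strictly dominant. The terms of the expansion are recovered from the values $J_\phi(ta^i)$, $0\leq i<|W|$, by a Vandermonde system. So they are unique and rational in $z$. In the domain of convergence,
$$\bigl(\delta^{1/2}\chi_z\bigr)(a)^{-i}J_\phi(z,ta^i)=\int_UF_\phi(z,ut)\theta^{-1}(a^iua^{-i})\,du.$$
As $i\to\infty$ the left side tends to $\delta^{1/2}(t)\phi_1(z,t)$, and the right side tends to the integral in Lemma \ref{standard}(2).
\end{proof}

\subsection{Weyl group action}
For $\phi\in\cQ'$ put
\begin{equation}\label{k def}
k_\phi=\frac{J_\phi}{c\Delta}=\frac{J_\phi}{e^\varrho D}.
\end{equation}
The map $\phi\mapsto k_\phi$ is injective by Lemma \ref{expansion}, and its image is $W$-stable by Lemma \ref{standard}(3). So the rule $k_{w\star\phi}=w(k_\phi)$ defines an action of $W$ on $\cQ'$, with $w\star(f\phi)=w(f)(w\star\phi)$ for $f\in\C(L)$. In the expansion of $k_\phi$ the term of the identity is $\phi/\Delta$. Applying this remark to $w^{-1}\star\phi$ we find
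\begin{equation}\label{CS}
k_\phi(t)=\delta^{1/2}(t)\sum_{w\in W}w\Bigl(\frac{(w^{-1}\star\phi)(t)}{\Delta}\Bigr),\qquad t\ \ \theta\text{-dominant}.
\end{equation}

To make the action explicit, let $\alpha\in\Pi$, write $m=m(t)=\pr\alpha{\nu(t)}\in\Z$, and define
\begin{align*}
B_{\alpha,m}&=\sum_{j\geq m}\gamma_{\alpha,j}e^{-j\av},\\
\cG_\alpha\phi(t)&=\int_{C_{\alpha,-m}}\phi\bigl(th(u)\bigr)\theta^{-1}(tut^{-1})\,d^*u
=\int_{C_{\alpha,j_\alpha}}\phi\bigl(\omega(u)t\bigr)\theta^{-1}(u)\,d^*u.
\end{align*}
Thus $\cG_\alpha\phi(t)$ is a finite character sum times the value of $\phi$ at a point $t'$ with $\nu(t')=s_\alpha\nu(t)$. The second expression shows that $s_\alpha(\cG_\alpha\phi)\in\cQ'$. If $n_\alpha\mid m$ then $h=a_\alpha^{-m/n_\alpha}$ on $C_{\alpha,-m}$, and so
\begin{equation}\label{G wall}
\cG_\alpha\phi(t)=-v_\alpha e^{-m\av}\phi(t).
\end{equation}
If $G$ is split, then for all $m$
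\begin{equation}\label{Gauss}
\cG_\alpha\phi(t)=\mathfrak g\,\phi\bigl(th_\alpha(\pi^{-m})\bigr),\qquad
\mathfrak g=\int_{O^*}(\pi,b)_\alpha^m\,\theta^{-1}\bigl(u_\alpha(\alpha(t)\pi^{-m}b)\bigr)\,db,
\end{equation}
and $\mathfrak g$ is a non-zero Gauss sum.

\begin{lem}\label{action}
For $\alpha\in\Pi$, $\phi\in\cQ'$ and $t\in\mT$,
$$c_{-\alpha}\,(s_\alpha\star\phi)(t)=s_\alpha\bigl(B_{\alpha,m}\phi(t)-\cG_\alpha\phi(t)\bigr).$$
\end{lem}
\begin{proof}
Suppose $m\geq1$ and write $J^\alpha_\phi(t)=\delta_\alpha(t)\int_{U_\alpha}F_\phi(tu)\theta^{-1}(tut^{-1})\,du$. The character is trivial on $U_{\alpha,0}$ and on $C_{\alpha,-j}$ for $j<m$. For $j>m$ the integral over $C_{\alpha,-j}$ vanishes, because $h$ is invariant there under $U_{\alpha,-m}$ by Lemma \ref{rank one}(1), while the character is non-trivial on this group. By \eqref{shell} and \eqref{F shell},
$$J^\alpha_\phi(t)=\delta_\alpha(t)\delta^{-1/2}(t)\Bigl(c_\alpha\phi(t)+\bigl(\cG_\alpha\phi(t)-B_{\alpha,m}\phi(t)\bigr)\Bigr).$$
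When $t$ is replaced by $ta$, $a\in H$, the first term is multiplied by $\chi_0(a)e^{\ord a}$ and the second by $\chi_0(a)e^{s_\alpha\ord a}$. Comparing terms of the first kind in Lemma \ref{standard}(3), we get $c_\alpha\phi'=s_\alpha(\cG_\alpha\phi-B_{\alpha,m}\phi)$. Both sides lie in $\cQ'$, so this holds at all $t$. Finally $s_\alpha(c\Delta)=-c\Delta\,c_{-\alpha}/c_\alpha$, which gives $s_\alpha\star\phi=-(c_\alpha/c_{-\alpha})\phi'$.
\end{proof}

\section{Invariant numerators}\label{inv}
By \eqref{CS}, if $P\in\cQ$ is $\star$-invariant then
\begin{equation}\label{Weyl type}
k_P(t)=\delta^{1/2}(t)\,\partial\bigl(P(t)\bigr)\in\cS,\qquad t\ \ \theta\text{-dominant}.
\end{equation}
In this section we find all such $P$. We say that $\phi\in\cQ$ has weight $\eta\in Y\otimes\Q$ if $\phi(t)\in\C e^{\nu(t)+\eta}$ for all $t$, where $\phi(t)=0$ if $\nu(t)+\eta\notin L$. Then $\cQ$ is the direct sum of the weight spaces $\cQ_\eta$, with $\eta\in L+Y-\sigma$.

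For each coset $x\in Y/\Lambda$ choose $y\in x$, and choose $\xi_x\in Y\otimes\Q$ such that
\begin{equation}\label{xi}
x+\sigma+\xi_x\subseteq L,\qquad 0\leq\pr\alpha{\xi_x}<n_\alpha\quad(\alpha\in\Pi).
\end{equation}
This is possible by the definition of $L$, and $\xi_x$ is unique modulo $L^W$. Let $\phi_x$ be the element of $\cQ$ supported on $t_yH$ with $\phi_x(t_y)=e^{y+\sigma+\xi_x}$. The elements $e^\mu\phi_x$, $\mu\in L$, are a basis of $\cQ$ over $\C$. The weight of $e^\mu\phi_x$ is $\mu+\xi_x$, and it is dominant if and only if $\mu$ is dominant.

For $\alpha\in\Pi$ define an operator on $\cQ'$ by
\begin{equation}\label{T def}
\cT_\alpha\phi=(c_\alpha-1)\phi+c_{-\alpha}\,(s_\alpha\star\phi)=v_\alpha\phi+c_{-\alpha}\,(s_\alpha\star\phi-\phi).
\end{equation}
It comes from an element of the twisted group algebra $\C(L)\rtimes W$, namely a Demazure--Lusztig operator. (If $b_\alpha\neq0$ it is the one with two parameters, attached to the root $n_\alpha\av/2$.) These elements satisfy the braid relations, see Section 4.3 of \cite{Mac}. So $\cT_w$ is defined by any reduced word for $w$. We need the well known identity
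\begin{equation}\label{symmetrizer}
\sum_{w\in W}\cT_w\phi=\sum_{w\in W}w\star(c\,\phi).
\end{equation}
To see it, note that $1+\cT_\alpha=(1+s_\alpha)c_\alpha$ in the twisted group algebra. Hence $\sum\cT_w$ is fixed by left multiplication by $W$, and equals $\sum_wwf$ for some $f\in\C(L)$. The coefficient of the longest element gives $f=c$.

\begin{lem}\label{T explicit}
Let $\alpha\in\Pi$, let $0\neq\phi\in\cQ_\eta$ and put $l=\pr\alpha\eta$. Then $s_\alpha(\cG_\alpha\phi)\in\cQ_{s_\alpha\eta}$ and
\begin{equation}\label{T formula}
\cT_\alpha\phi=-s_\alpha(\cG_\alpha\phi)+\Bigl(\sum_{0<j\leq l}\gamma_{\alpha,j}e^{-j\av}-\sum_{l<j\leq0}\gamma_{\alpha,j}e^{-j\av}\Bigr)\phi.
\end{equation}
In particular $\cT_\alpha$ preserves $\cQ$, and the weights of $\cT_\alpha\phi$ lie on the segment from $\eta$ to $s_\alpha\eta$. The component of weight $\eta$ in $\cT_\alpha\phi$ is $0$ if $l>0$, is $v_\alpha\phi$ if $l=0$, and is $(v_\alpha-1)\phi$ if $l<0$.
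\end{lem}
\begin{proof}
The first assertion holds because $\cG_\alpha\phi(t)\in\C e^{s_\alpha\nu(t)+\eta}$. If $\phi(t)\neq0$ then $m+l\in n_\alpha\Z$ and $s_\alpha(\phi(t))=e^{-(m+l)\av}\phi(t)$. Since $\gamma_{\alpha,j}$ has period $n_\alpha$, it follows that $s_\alpha(B_{\alpha,m}\phi(t))=s_\alpha(B_{\alpha,-l})\phi(t)$. Since $\gamma_{\alpha,j}$ is periodic and even in $j$, we have the identity of rational functions
$$s_\alpha(B_{\alpha,-l})=\sum_{j\geq-l}\gamma_{\alpha,j}e^{j\av}=-\sum_{j>l}\gamma_{\alpha,j}e^{-j\av}.$$
Adding $c_\alpha-1$ and using Lemma \ref{action} gives \eqref{T formula}. For $l\neq0$ the last assertion can be read off from \eqref{T formula}. For $l=0$, both $\phi$ and $\cG_\alpha\phi$ are supported where $n_\alpha\mid m$, and \eqref{G wall} gives $\cG_\alpha\phi=-v_\alpha s_\alpha(\phi)$.
\end{proof}

The stabilizer $W_x$ of $\xi_x$ is generated by simple reflections. Let $W^x$ be the set of shortest representatives of $W/W_x$, and define
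\begin{equation}\label{P def}
P_x=\sum_{w\in W^x}\cT_w\phi_x\in\cQ.
\end{equation}

\begin{lem}\label{invariants}
(1) $P_x$ is $\star$-invariant, and $\sum_{w\in W}\cT_w\phi_x$ is a positive multiple of $P_x$.\\
(2) The weights of $P_x-\phi_x$ lie in the convex hull of $W\xi_x$ and differ from $\xi_x$.\\
(3) A $\preceq$-maximal weight of a $\star$-invariant element of $\cQ$ is dominant.\\
(4) The $P_x$ generate the $\cS$-module of $\star$-invariant elements of $\cQ$.
\end{lem}
\begin{proof}
(1) By Lemma \ref{T explicit}, $\cT_w\phi_x$ is a positive multiple of $\phi_x$ for $w\in W_x$. This gives the second claim, and the first follows from \eqref{symmetrizer}.

(2) Remove from the convex hull of $W\xi_x$ its vertices, and call the result $\Omega$. It is convex and $W$-stable, so the operators $\cT_\alpha$ preserve $\bigoplus_{\eta\in\Omega}\cQ_\eta$. We claim that for $w\in W^x$ the weights of $\cT_w\phi_x$ lie in $\Omega\cup\{w\xi_x\}$. If $w=s_\alpha w'$ with $\ell(w')<\ell(w)$, then $w'\in W^x$ and $\pr\alpha{w'\xi_x}>0$. So the claim follows by induction from Lemma \ref{T explicit}, and it implies (2).

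(3) Let $P$ be invariant, let $\eta$ be a maximal weight of $P$, and suppose $\pr\alpha\eta<0$ for some $\alpha\in\Pi$. Then $\alpha$ is negative on all the weights of $P$ on the line $\eta+\Q\av$. Let $P'\neq0$ be the component of $P$ of the lowest such weight. By Lemma \ref{T explicit}, the component of $\cT_\alpha P$ of this weight is $(v_\alpha-1)P'$. But $\cT_\alpha P=v_\alpha P$ by \eqref{T def}, a contradiction.

(4) Let $P\neq0$ be invariant, with a maximal weight $\eta$. By (3), its component of weight $\eta$ is a combination of elements $e^\mu\phi_x$ with $\mu$ dominant. By (2), the invariant element $\ch_\mu P_x$ is $e^\mu\phi_x$ plus terms of lower weight. So we can remove the weight $\eta$ by subtracting a combination of the $\ch_\mu P_x$, introducing only lower weights. The dominant elements of $L+Y-\sigma$ which lie below some weight of $P$ form a finite set, and this step makes it strictly smaller. Hence the process ends with $P=0$.
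\end{proof}

\section{Symmetric spherical Whittaker functions}\label{last}
\subsection{Main result}
For $x\in Y/\Lambda$ put $k_x=k_{P_x}$. By \eqref{Weyl type}, for $u\in U$, $t\in\mT$ and $k\in K$,
\begin{equation}\label{main def}
k_x(utk)=\begin{cases}\displaystyle\theta(u)\,\delta^{1/2}(t)\,\Delta^{-1}\sum_{w\in W}(-1)^{\ell(w)}w\bigl(P_x(t)\bigr)& t\ \ \theta\text{-dominant},\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $P_x$ is given by \eqref{P def} and \eqref{T formula}. Define
$$\kappa_x=x+\sigma+\xi_x-\varrho\in L/\Lambda,\qquad R(z)=\{\zeta\in\Hom(L/\Lambda,\C^*)\mid\zeta z\in Wz\}.$$
The exponents of the values of $\phi_x$ lie in $\kappa_x+\varrho$, and \eqref{T formula} preserves their class modulo $\Lambda$. Hence $k_x$ takes values in $\cS_{\kappa_x}$. We call $y\in Y$ restricted if $0<\pr\alpha{y+\sigma}\leq n_\alpha$ for all $\alpha\in\Pi$. If $\theta$ is unramified, that is, if all $j_\alpha=-1$, this reads $0\leq\pr\alpha y<n_\alpha$.

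\begin{lem}\label{triangular}
The vectors $\bigl(k_x(t_y)\bigr)_{x\in Y/\Lambda}$, with $y$ $\theta$-dominant, are a basis of $\bigoplus_x\cS_{\kappa_x}$ over $\C$.
\end{lem}
\begin{proof}
For $y\in x$ put $\mu(y)=y+\sigma+\xi_x-\varrho$. By \eqref{xi}, $y$ is $\theta$-dominant if and only if $\mu(y)$ is dominant. For such $y$ let $\varepsilon_y$ be the element $\ch_{\mu(y)}$ of the summand indexed by $x$. The $\varepsilon_y$ are a basis of $\bigoplus_x\cS_{\kappa_x}$.

Fix a $\theta$-dominant $y$ and put $\nu=y+\sigma$. Let $x$ be any coset. By Lemma \ref{invariants}(2), $P_x(t_y)$ is a combination of monomials $e^{\nu+\eta}$ with $\eta$ in the convex hull of $W\xi_x$. The term with $\eta=\xi_x$ is $\phi_x(t_y)$, which is non-zero exactly when $y\in x$. Each $\partial(e^{\nu+\eta})$ which occurs is $0$ or $\pm\ch_{\mu(y')}$, where $y'\in x$ is $\theta$-dominant and, for some $w\in W$,
$$y'+\sigma+\xi_x=w\nu+w\eta\preceq\nu+\xi_x.$$
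Thus $y'\preceq y$. As $\nu$ is strictly dominant, equality holds only for $w=1$ and $\eta=\xi_x$. So the vector attached to $y$ is a non-zero multiple of $\varepsilon_y$ plus a combination of the $\varepsilon_{y'}$ with $y'\prec y$. There are only finitely many such $y'$, and the lemma follows.
\end{proof}

\begin{thm}\label{main}
The $d$ functions $k_x(z,\cdot)$ given by \eqref{main def} are polynomial in $z\in\widehat L$, and $k_x(wz,\cdot)=k_x(z,\cdot)$ for all $w\in W$. Let $\cV(z)$ be their span.\\
(1) For every $z$,
$$\cV(z)=\sum_{w\in W}\cW(wz).$$
If $D(z)\neq0$, and in particular if $|X_\alpha(z)|\geq1$ for all $\alpha>0$, then $\cV(z)=\cW(z)$.\\
(2) For every $z$, the function $k_x(z,\cdot)$ is non-zero if and only if $\zeta(\kappa_x)=1$ for all $\zeta\in R(z)$. The non-zero functions $k_x(z,\cdot)$ form a basis of $\cV(z)$.\\
(3) The minimum of $\dim\cV(z)$ is the number of cosets in $Y/\Lambda$ which contain a restricted element. Thus the $d$ functions form a basis for all $z$ if and only if every coset contains one. This is the case if the dual group of $\mG$ has a simply connected derived group.
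\end{thm}
\begin{proof}
The first sentence says that $k_x$ takes values in $\cS$, which we know.

(1) Let $\phi\in\cQ$. By \eqref{k def} and \eqref{symmetrizer},
$$\partial(J_\phi)=\sum_ww(k_{c\phi})=k_P,\qquad P=\sum_ww\star(c\,\phi)=\sum_w\cT_w\phi.$$
The element $P$ is invariant, and it lies in $\cQ$ by Lemma \ref{T explicit}. By Lemma \ref{invariants}(4), $\partial(J_\phi)$ is therefore an $\cS$-linear combination of the $k_x$. Applying \eqref{dual bases} to the values of $J_\phi$ we get
$$J_\phi=\sum_if_i^*\,\partial(J_{f_i\phi}).$$
So $J_\phi$ is a combination of the $k_x$ with coefficients in $\C[L]$. This identity can be evaluated at any point, and Lemma \ref{standard}(1) gives $\cW(wz)\subseteq\cV(wz)=\cV(z)$. In the other direction, $J_{P_x}=e^\varrho D\,k_x$. Hence $\cV(z)\subseteq\cW(z)$ if $D(z)\neq0$. By \eqref{D nonzero}, each orbit contains such a point.

(2) Suppose $\sum_xr_xk_x(z,\cdot)=0$ with $r_x\in\C$. By Lemma \ref{triangular} this is equivalent to $\sum_xr_xf_x(z)=0$ for all choices of $f_x\in\cS_{\kappa_x}$. Hence $k_x(z,\cdot)=0$ exactly when all elements of $\cS_{\kappa_x}$ vanish at $z$, and the remaining functions are linearly independent. For $f\in\cS_\kappa$ and $\zeta\in R(z)$ we have $f(z)=f(\zeta z)=\zeta(\kappa)f(z)$. So $\cS_\kappa$ vanishes at $z$ if some $\zeta(\kappa)\neq1$. If there is no such $\zeta$, then $\zeta wz\mapsto\zeta(\kappa)$ is a well defined function on the orbit of $z$ under the finite group $\Hom(L/\Lambda,\C^*)\times W$. Interpolate it by an element of $\C[L]$ and project to $\cS_\kappa$ by averaging over this group. The result has the value $1$ at $z$.

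(3) The ring $\cS$ is a polynomial ring over $\C[L^W]$ in fundamental characters, and these are homogeneous for the grading by $L/\Lambda$. If $\kappa$ meets $L^W$, then $\cS_\kappa$ contains a unit and vanishes nowhere. Otherwise $\cS_\kappa$ vanishes at the common zeros of the fundamental characters. So the minimum is the number of $x$ for which $\kappa_x$ meets $L^W$. This condition says that $\pr\alpha{y+\sigma}=n_\alpha-\pr\alpha{\xi_x}$ for some $y\in x$ and all $\alpha\in\Pi$. By \eqref{xi}, these equations hold exactly when $y$ is restricted. If the derived group of the dual group is simply connected, then $L=L^W+\Lambda$ and every $\kappa$ meets $L^W$.
\end{proof}

\subsection{Consequences}
For split groups with connected center the dimension has a simple form, and the condition $D(z)\neq0$ in Theorem \ref{main} cannot be weakened.

\begin{cor}\label{connected}
Suppose that $G$ is split and has a connected center. Then $\dim\cV(z)=d/|R(z)|$. Moreover, $\cW(z)=\cV(z)$ if and only if $X_\alpha(z)\neq q^{-1}$ for all $\alpha>0$.
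\end{cor}
\begin{proof}
The simple roots map $Y$ onto $\Z^\Pi$. Given $\mu\in L$, choose $y\in Y$ on which all the roots take the same values as on $\mu$. Then $\kappa_{x+y}\equiv\kappa_x+\mu$ modulo $L^W+\Lambda$. So the $\kappa_x$ are equally distributed in $L/(L^W+\Lambda)$. The elements of $R(z)$ are trivial on $L^W$, and the dimension formula follows from Theorem \ref{main}(2).

The condition on the $X_\alpha(z)$ says that $D(z)\neq0$, so it is sufficient. For the converse choose $t$ with $\pr\alpha{\nu(t)}=n_\alpha$ for all $\alpha\in\Pi$. (Compare the exceptional points of \cite{GSS}.) We have $B_{\alpha,n_\alpha}=X_\alpha^{-1}(c_\alpha-v_\alpha)$. So \eqref{G wall} and Lemma \ref{action} give $(s_\alpha\star\phi)(t)=X_\alpha s_\alpha(\phi(t))$, which means that $\phi\mapsto e^{-\varrho}\phi(t)$ is $W$-equivariant. Now \eqref{CS} and $\partial(e^\varrho)=1$ give
$$J_\phi(t)=\delta^{1/2}(t)\,D\,\phi(t).$$
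If $D(z)=0$, all elements of $\cW(z)$ therefore vanish at $t$. On the other hand, let $x$ be the coset of $y=\ord t$. In the notation of Lemma \ref{triangular} we have $\mu(y)\in L^W$, and no other dominant element lies below $\mu(y)$. The proof of that lemma shows that $k_x(t)$ is a non-zero multiple of $e^{\mu(y)}$. Hence $k_x(z,\cdot)\notin\cW(z)$.
\end{proof}

If, in addition, all $n_\alpha$ equal $n$, then one can take $L=\Lambda$ because $nY\subseteq\Lambda$, and the $k_x(z,\cdot)$ are a basis for every $z$. This applies to the covers of $GL_r(F)$ in \cite{KP}.

Consider next $G=GSp_{2r}(F)$. Here $Y$ consists of the pairs $(y,l)$ with $l\in\Z$ and $y\in\Z^r+\frac l2(1,\ldots,1)$, and
$$Q(y,l)=Q_1\sum y_i^2+Q_0\,l^2/4,\qquad Q_0\equiv-rQ_1\pmod 4.$$
Assume that $Q_1$ is prime to $n$. If $n$ is odd then all $n_\alpha$ equal $n$. If $n$ is even then $\Lambda$ consists of the pairs $(\frac n2y',2l')$ with $y'\in\Z^r$, $l'\in\Z$ and $\frac n2\sum y'_i+Q_0l'\equiv0\pmod n$, while the projection of $L$ to the first component is $\frac n2\Z^r$. So $L^W+\Lambda$ equals $L$ if $\gcd(Q_0,n)$ divides $n/2$, and has index two otherwise. We conclude that the $k_x(z,\cdot)$ are a basis for all $z$, unless $n$ is even and the largest power of $2$ dividing $n$ divides $Q_0$. In that case there are points with $R(z)\neq1$, and the dimension there is $d/2$. For $n=2$ this happens exactly when $r$ is even, in agreement with \cite{Sz}.

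Finally we compare $\cV(z)$ with the space $\mathcal E(z)$ of all spherical Whittaker functions on which the spherical Hecke algebra acts by the same character as on $f_z$. We use the Satake isomorphism: sending a Hecke operator to its eigenvalue on $f_z$ identifies the spherical Hecke algebra with $\cS_0=\C[\Lambda]^W$, see Section 3 of \cite{Li}. Let $\mathfrak m_z$ be the maximal ideal of $\cS_0$ defined by $z$.

\begin{cor}\label{hecke}
The space $\mathcal E(z)$ is dual to $\bigoplus_x\cS_{\kappa_x}/\mathfrak m_z\cS_{\kappa_x}$. If $R(z)$ is trivial then $\mathcal E(z)=\cV(z)$.
\end{cor}
\begin{proof}
Let $M$ be the span of the evaluation functionals $f\mapsto f(g)$ on the space of all spherical Whittaker functions. The evaluations at the $\theta$-dominant $t_y$ are a basis of $M$, so this space is the dual of $M$. Hecke operators are finite sums of translations, hence act on $M$. The map which sends evaluation at $g$ to $(k_x(g))_x$ is $\cS_0$-linear by \eqref{k def}, and it is a bijection $M\to\bigoplus_x\cS_{\kappa_x}$ by Lemma \ref{triangular}. This proves the first claim. If $R(z)$ is trivial, the point $Wz$ of $\widehat L/W$ has trivial stabilizer in $\Hom(L/\Lambda,\C^*)$. Then $\cS/\mathfrak m_z\cS$ is the regular representation of this group, and so $\dim\mathcal E(z)=d=\dim\cV(z)$.
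\end{proof}

\section{Diagonal functional equations}\label{app}
In this section $G$ is split, so that $b_\alpha=0$ and all $v_\alpha$ equal $v=q^{-1}$. We call a basis of the $\C[L]$-module $\cQ$ diagonal if, for each of its members $\phi$ and each $w\in W$, the function $w(J_\phi)$ is a $\C(L)$-multiple of $J_\phi$. Equivalently, $w\star\phi\in\C(L)\phi$. Such a basis gives a basis of Whittaker functionals on every $I(z)$, each with a scalar functional equation. The functionals used in \cite{Sz} are of this kind.

\begin{thm}\label{diag}
Suppose that $\Phi$ is irreducible, and that it has rank at least three or is of type $A_2$. A diagonal basis exists for some choice of $L$ if and only if one of the following holds:\\
(a) $n_\alpha=1$ for all $\alpha$.\\
(b) $\Phi$ is of type $C_r$, $n_\alpha=1$ for short $\alpha$, and $n_\alpha=2$ for long $\alpha$.
\end{thm}
\begin{proof}
If there are two root lengths then $n_{\rm short}=n_{\rm long}/\gcd(2,n_{\rm long})$. A look at the Dynkin diagrams now shows that if (a) and (b) fail, there are adjacent simple roots $\alpha,\beta$ of the same length with $n_\alpha=n_\beta>1$. We assume this and suppose that a diagonal basis exists. Define
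$$E_\alpha\phi(t)=(1-v)X_\alpha^{1-\lceil m/n_\alpha\rceil}\phi(t)+(1-X_\alpha)\,\cG_\alpha\phi(t),\qquad m=\pr\alpha{\nu(t)},$$
and define $E_\beta$ in the same way. By Lemma \ref{action},
\begin{equation}\label{E}
s_\alpha(E_\alpha\phi)=(X_\alpha^{-1}-v)(s_\alpha\star\phi),\qquad (s_\alpha\circ E_\alpha)^2=(X_\alpha-v)(X_\alpha^{-1}-v).
\end{equation}
Let $\cQ(z)=\{\phi(z,\cdot)\mid\phi\in\cQ\}$. The operator $E_\alpha$ specializes to a linear map $E_\alpha(z):\cQ(z)\to\cQ(s_\alpha z)$.

Let $\phi$ be a member of the diagonal basis. Then $s_\alpha(E_\alpha\phi)=f\phi$ with $f\in\C[L]$, and $f\,s_\alpha(f)=(X_\alpha-v)(X_\alpha^{-1}-v)$. The vector $n_\alpha\av$ is primitive in $L$, as $\beta/n_\beta$ takes the value $-1$ on it. So the two factors on the right are primes, and $f$ is a unit times one of them. Thus, up to a unit of $\C[L]$,
$$s_\alpha\star\phi=\Bigl(\frac{X_\alpha-v}{X_\alpha^{-1}-v}\Bigr)^{i_\alpha}\phi,\qquad i_\alpha\in\{0,1\},$$
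and likewise for $\beta$. The factor by which $s_\alpha s_\beta s_\alpha$ multiplies $\phi$ has order $i_\alpha$ along $X_\alpha=v$, and the factor for $s_\beta s_\alpha s_\beta$ has order $i_\beta$ there. Hence $i_\alpha=i_\beta$. Let $\mathcal Z$ be the set of $z$ with $X_\alpha(z)=X_\beta(z)=q$. For $z\in\mathcal Z$ the kernel of $E_\alpha(z)$ is spanned by the specializations of the basis elements with $i_\alpha=1$. Therefore
\begin{equation}\label{kernels}
\ker E_\alpha(z)=\ker E_\beta(z),\qquad z\in\mathcal Z.
\end{equation}

We show that this is false. Since $\pr\alpha{\beta^\vee}=-1$, we can choose $t$ such that $m=\pr\alpha{\nu(t)}$ is not divisible by $n_\alpha$. Write $\nu=\nu(t)$ and $m'=\pr\beta\nu$. The classes $\nu+\Lambda$ and $s_\alpha\nu+\Lambda$ are distinct, by Lemma \ref{rank one}(3) applied to $\beta$. Let $z\in\mathcal Z$, and consider the planes in $\cQ(z)$ and $\cQ(s_\alpha z)$ of functions supported over these two classes. The maps $E_\alpha(z)$ and $E_\alpha(s_\alpha z)$ take each plane into the other. They are non-zero on these planes, and their composition is zero by \eqref{E}. So the first plane contains some $\psi\neq0$ in $\ker E_\alpha(z)$.

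By \eqref{Gauss}, the equation $E_\alpha(z)\psi=0$ says that the values of $\psi$ at two points related by $s_\alpha$ are proportional, with a non-zero ratio which does not depend on $z\in\mathcal Z$. By \eqref{kernels} the same holds for $s_\beta$. So $\psi$ is non-zero on both classes, and $s_\beta$ permutes them. As $s_\beta$ is conjugate to $s_\alpha$ in the group they generate, $s_\beta$ interchanges them. Hence $a=h_\beta(\pi^{-m'})^{-1}h_\alpha(\pi^{-m})$ lies in $H$, and
$$\chi_z(a)=\psi\bigl(th_\alpha(\pi^{-m})\bigr)\big/\psi\bigl(th_\beta(\pi^{-m'})\bigr)$$
is constant on $\mathcal Z$. But $\ord a=m'\beta^\vee-m\av$ does not lie in $\Z n_\alpha\av+\Z n_\beta\beta^\vee$, so $z(\ord a)$ is not constant on $\mathcal Z$. This contradiction proves necessity.

Conversely, in case (a) each $\xi_x$ is fixed by $W$, so the $\phi_x=P_x$ are invariant and form a diagonal basis. In case (b) let $\alpha$ be the long simple root and write $X=X_\alpha$. We may enlarge $L$ so that it contains $\av$, and we choose $\xi_x$ to depend only on $x+L$. Then the $\phi_x$ with $\xi_x=\xi$ are a basis of $\cQ_\xi$. The short simple reflections fix $\cQ_\xi$ pointwise, by Lemma \ref{T explicit} and \eqref{T def}, and so does $s_\alpha$ if $\pr\alpha\xi=0$. Otherwise $\pr\alpha\xi=1$. Then $V=X^{1/2}\cT_\alpha$ preserves $\cQ_\xi$ by \eqref{T formula}, and \eqref{T def} gives
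$$s_\alpha\star\phi=\frac{(X^{-1/2}-X^{1/2})V\phi+(1-v)\phi}{1-vX},\qquad\phi\in\cQ_\xi.$$
Since $s_\alpha^2=1$, it follows that $V^2=v$. So $\cQ_\xi$ has a basis of eigenvectors of $V$. If $V\phi=\epsilon\phi$, where $\epsilon=\pm q^{-1/2}$, then
\begin{equation}\label{half}
s_\alpha\star\phi=\frac{1+\epsilon X^{-1/2}}{1+\epsilon X^{1/2}}\,\phi.
\end{equation}
These eigenvectors complete a diagonal basis.
\end{proof}

Remark: The last part of the proof applies in case (b) for every $r\geq1$, and it turns \eqref{main def} into a product formula. By \eqref{half}, the element
$$P=\phi\prod_{\beta>0\ \mathrm{long}}\bigl(1+\epsilon e^{-\beta^\vee}\bigr)$$
is invariant. It equals the linear combination of the $P_x$ which has the same leading term $\phi$. Indeed, $\xi$ is minuscule for $\Phi$, so the weights of the difference lie in $W\xi\setminus\{\xi\}$, and Lemma \ref{invariants}(3) applies. For the double cover of $GSp_{2r}(F)$ with unramified $\theta$, take for $L$ the lattice of pairs $(y,l)$ with $l$ even. Up to normalization, the two values of $\epsilon$ then give the two functions denoted $k^{\eta\,+}$ in \cite{Sz}. The sum and difference of the two $k_x$ with $\pr\alpha{\xi_x}=0$ give the two functions $k^{\eta\,-}$, and our $R(z)$ corresponds to the group $R(\omega)$ of that paper.

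\end{document}
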